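\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Ber}{\mathsf{Ber}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Optimal Error Rates below the Detection Threshold\\ via Algorithmic Contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below the threshold for strong detection, a planted model can often still be told from noise with a constant advantage. Identifying the best tradeoff between the two errors has required a strengthened low-degree conjecture in the case of efficient tests, and, in the rectangular spiked model, restrictive conditions on the prior in the case of arbitrary tests. We remove both requirements by reducing to tests with lopsided errors, an approach used by Li \cite{Li26} for recovery problems.

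For the spiked Wigner model with any bounded i.i.d.\ prior, we prove that a polynomial-time test which improves on linear spectral statistics by any constant can be converted into one that achieves strong detection, at an arbitrarily small extra cost in signal strength. The optimality of spectral tests, which Moitra and Wein derived from their strengthened conjecture, is therefore \emph{equivalent} to the standard conjecture that strong detection is hard below the spectral threshold. We prove the analogous result for cycle counts in the sparse stochastic block model. Finally, we prove the conjecture of El Alaoui and Jordan that the log-likelihood ratio of the spiked rectangular model is asymptotically Gaussian in the whole paramagnetic phase.
\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether noisy data contain a hidden signal is a basic problem of high-dimensional statistics. When the signal is too weak for both error probabilities to vanish, the natural question is how much power can be obtained at a given size. We study this question in three standard models.
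\begin{itemize}
\item {\bf Spiked Wigner model:} We observe $Y=\frac{\lambda}{\sqrt n}xx^\top+W$, where $x$ has i.i.d.\ entries and $W$ is a symmetric Gaussian matrix. The null hypothesis is $Y=W$.
\item {\bf Stochastic block model:} We observe a graph of constant average degree $d$ with $q$ hidden communities. The null hypothesis is the Erd\H{o}s--R\'enyi graph of the same density.
\item {\bf Spiked rectangular model:} We observe $Y=\sqrt{\beta/n}\,uv^\top+W$, where $u,v$ have i.i.d.\ entries and $W$ is an $n\times m$ Gaussian matrix. The null hypothesis is $Y=W$.
\end{itemize}
In each model there is a simple test, based on eigenvalues or on short cycles, with a nontrivial error tradeoff at every constant signal strength. For sparse priors, or many communities, exhaustive search achieves \emph{strong detection} (both errors tend to zero) before this test does. It is believed that efficient algorithms cannot do so \cite{DKMZ11,KWB22}. On its face, this belief says nothing about an efficient test that does only slightly better than the simple one.

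Moitra and Wein \cite{MW25} ruled out such tests in the spiked Wigner model by postulating a strengthened low-degree conjecture: efficient statistics never have a larger ratio $\E_\Pb f/\sqrt{\E_\Qb f^2}$ than low-degree polynomials. A version of this postulate is also used in \cite{DHSS25}, and \cite{Li26} points out that it fails in some regimes. This leaves open whether their conclusion follows from the hardness of strong detection alone. A related question is open even without computational constraints. For the rectangular model, El Alaoui and Jordan \cite{EJ18} found the optimal tradeoff in part of the region where estimation is impossible, and conjectured that their result holds in all of it.

\subsection{Our contributions}

\subsubsection{Example: spiked Wigner model}
Let $\Phi$ be the standard normal distribution function. For $\lambda<1$, a linear spectral statistic attains, at size $t$, the asymptotic power
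\begin{equation}\label{eq-roc}
\mathsf{ROC}_\lambda(t)=\Phi\Big(\Phi^{-1}(t)+\sqrt{-\tfrac12\log(1-\lambda^2)}\Big);
\end{equation}
see \cite{CL19,MW25}. Our first result has the following consequence.
\begin{thm}[Consequence of Theorem~\ref{thm-wigner}]
For every bounded prior with mean $0$ and variance $1$, the following are equivalent.
\begin{enumerate}
\item[(1)] Strong detection is hard for polynomial-time tests at every $\lambda<1$.
\item[(2)] At every $\lambda<1$, no polynomial-time test exceeds the curve \eqref{eq-roc} asymptotically.
\end{enumerate}
\end{thm}
The proof is a black-box reduction and uses no form of the low-degree conjecture.

\subsubsection{Other models}
For the stochastic block model, hardness of strong detection implies that counting short cycles is optimal among efficient tests (Theorem~\ref{thm-sbm}). For the rectangular model, we prove the conjecture of \cite{EJ18} and so determine the exact detection threshold (Theorem~\ref{thm-rect}). This includes Johnstone's spiked covariance model with a positive spike and a bounded i.i.d.\ prior.

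\subsection{Proof techniques}

The idea we take from \cite{Li26}, which builds on \cite{Li25,DHSS25}, is the following. To rule out an algorithm, one converts it into a \emph{lopsided} test, whose size is far smaller than its power. Such a test is excluded by much less than closeness of the two hypotheses: a mild comparison between them is enough. In \cite{Li26} the algorithm is an estimator, the conversion is cross-validation, and the comparison (\emph{algorithmic contiguity}) comes from the low-degree heuristic for an auxiliary problem. Our argument for efficient tests has three steps.
\begin{enumerate}
\item[(1)] \underline{Excluding lopsided tests.} We amplify a test of power $p$ and size much smaller than $p^{O(1)}$ into one with both errors small. Hardness of strong detection thus gives a polynomial form of algorithmic contiguity, $\E_\Pb g\lesssim(\E_\Qb g)^\gamma$ (Proposition~\ref{prop-contiguity}).
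\item[(2)] \underline{Reducing to an imbalanced detection problem.} Given a test $f$, we add a random amount of noise to its input and weight its output by the $k$-th Legendre polynomial of the noise parameter. Under the null this statistic is exponentially small in $k$. Under the alternative, its mean is the $k$-th Legendre coefficient of the power of $f$, viewed as a function of the signal strength. By Step~(1) these coefficients decay exponentially, so the limiting power is \emph{analytic} (Proposition~\ref{prop-analytic}).
\item[(3)] \underline{Continuing from weak signals.} For very weak signals, a second moment computation determines the power of every test. Analyticity carries the resulting identity up to the computational threshold.
\end{enumerate}
For the rectangular model we apply cross-validation to a sample from the posterior. The mild bound $\KL=o(n)$ then makes large overlaps exponentially rare, and this is enough for a conditional second moment computation with the exact constant.

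\subsection{Further discussions}

\subsubsection{Comparison with earlier work}
The closest reduction known to us is due to Nagda and Raghavendra \cite{NR25}. Assuming the planted clique hypothesis, they show that low-degree polynomials have the optimal advantage for planted clique. Cancelling low-degree components by a combination of noise operators is their idea. Amplification through random induced subgraphs appears in Hirahara and Shimizu \cite{HS24}. Both works have room to lose growing factors in the clique size, whereas here only a factor $1+\epsilon$ in the signal strength may be lost. The coupling in Lemma~\ref{lem-amplify} is in the style of Marton \cite{Mar96}.

On the statistical side, Gaussian fluctuations up to the estimation threshold were proved for the spiked Wigner model in \cite{EKJ20} by the cavity method. Mossel, Sly and Sohn \cite{MSS25} proved that detection and weak recovery have the same threshold in sparse block models, and Theorem~\ref{thm-rect} is a dense counterpart of their result.

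\subsubsection{What is not proved}
We do not prove that strong detection is hard. We show that this one assumption determines the optimal error tradeoff. Our results say nothing exactly at a threshold, and the reduction is stated for non-uniform algorithms.

\subsection{Notation}
We write $\E_\Pb$ for expectation under $\Pb$, and $\|\cdot\|_p$ for the norm of $L^p(\Qb)$. The letters $c,C$ denote positive constants independent of $n$ that may change from line to line, and all statements are for $n$ large. Gaussian observations are identified with standard Gaussian vectors, through the inner product $\langle A,B\rangle=\frac12\operatorname{tr}(AB)$ for symmetric matrices and $\langle A,B\rangle=\operatorname{tr}(AB^\top)$ for rectangular ones. We set $\exp_{\le D}(z)=\sum_{k\le D}z^k/k!$.

\section{Main results}

A \emph{test} is a sequence of randomized programs, one for each $n$. The programs may use real arithmetic and draw uniform and Gaussian variables. We identify a test with its acceptance probability $f(Y)\in[0,1]$, so that its size is $\E_\Qb f$ and its power is $\E_\Pb f$.

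\begin{defn}\label{def-hard}
Strong detection is \emph{hard} at a given parameter value if every polynomial-time test satisfies $\liminf_{n}\,(\E_\Qb f+1-\E_\Pb f)>0$.
\end{defn}

\subsection{Spiked Wigner model}

\begin{defn}
Let $\pi$ have mean $0$, variance $1$ and support in $[-K,K]$. Let $W$ be symmetric with independent entries $W_{ij}\sim\mathcal N(0,1)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2)$. We write $\Qb$ for the law of $W$, and $\Pb_\lambda$ for the law of $\frac{\lambda}{\sqrt n}xx^\top+W$ with $x\sim\pi^{\otimes n}$. We write $\Pb^\circ_\lambda$ for this law when $\pi$ is uniform on $\{\pm1\}$.
\end{defn}

Let $\lambda_*(\pi)$ be the supremum of those $\lambda$ at which strong detection is hard. Adding noise lowers $\lambda$, so strong detection is hard at every $\lambda<\lambda_*(\pi)$. The top eigenvalue shows that $\lambda_*(\pi)\le1$ \cite{FP07}, and the standard conjecture is that $\lambda_*(\pi)=1$. For sparse $\pi$, exponential-time tests achieve strong detection at some $\lambda<1$ \cite{PWBM18}.

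\begin{thm}\label{thm-wigner}
If $0<\lambda<\lambda_*(\pi)$, then every polynomial-time test $f$ satisfies
\[
\E_{\Pb_\lambda}f-\E_{\Pb_\lambda^\circ}f\to0 .
\]
Consequently, for $t\in(0,1)$, if $\limsup\E_\Qb f\le t$ then $\limsup\E_{\Pb_\lambda}f\le\mathsf{ROC}_\lambda(t)$.
\end{thm}
This is an unconditional dichotomy. Below $\lambda_*(\pi)$ the best efficient tradeoff is exactly \eqref{eq-roc}, and above it some efficient test has vanishing errors along a sequence of sizes.

\subsection{Stochastic block model}

\begin{defn}
Fix $q\ge2$, $d>0$ and $\lambda\in(-\frac1{q-1},1)$, and put $\omega(a,b)=q\mathbf 1_{a=b}-1$. Under $\Pb_{d,\lambda}$, labels $x_1,\dots,x_n$ are drawn independently and uniformly from $[q]$. Each pair $ij$ is then an edge independently with probability $\frac dn(1+\lambda\omega(x_i,x_j))$. We write $\Qb=\Pb_{d,0}$.
\end{defn}

Strong detection is conjectured to be hard whenever $d\lambda^2<1$ \cite{DKMZ11}, although for large $q$ it is statistically possible in part of this region \cite{BMNN16}. For $k\ge3$, let $Z_k$ be independent Poisson variables with means $\mu_k=d^k/(2k)$, and let $\delta_k(\lambda)=(q-1)\lambda^k$. The limiting likelihood ratio of the cycle counts is
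\begin{equation}\label{eq-W}
\mathcal W_\lambda=\prod_{k\ge3}(1+\delta_k(\lambda))^{Z_k}e^{-\mu_k\delta_k(\lambda)} .
\end{equation}

\begin{thm}\label{thm-sbm}
Let $\lambda\ne0$ and $d\lambda^2<1$. Suppose that strong detection is hard at some $(d^+,\lambda^+)$ with $d^+>d$ and $\lambda^+/\lambda>1$. Then for $t\in(0,1)$, every polynomial-time test with $\limsup\E_\Qb f\le t$ satisfies
\[
\limsup\E_{\Pb_{d,\lambda}}f\le\sup\big\{\E[\varphi(Z)\mathcal W_\lambda]:\ 0\le\varphi\le1,\ \E\varphi(Z)\le t\big\}.
\]
Tests that count cycles of bounded length come arbitrarily close to this bound.
\end{thm}

\subsection{Spiked rectangular model}

\begin{defn}
Let $m/n\to\alpha\in(0,\infty)$. Let $\pi_u,\pi_v$ have mean $0$ and variance $1$, where $\pi_u$ has bounded support and $\pi_v$ has bounded support or is $\mathcal N(0,1)$. Let $W\in\mathbb R^{n\times m}$ have i.i.d.\ standard normal entries and law $\Qb$. We write $\Pb_\beta$ for the law of $\sqrt{\beta/n}\,uv^\top+W$ with $(u,v)\sim\pi_u^{\otimes n}\otimes\pi_v^{\otimes m}$, and $L_\beta=\mathrm d\Pb_\beta/\mathrm d\Qb$.
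\end{defn}

Miolane \cite{Mio17} proved that $\phi(\beta)=\lim\frac1n\KL(\Pb_\beta\|\Qb)$ exists and is given by the replica-symmetric formula. The function $\phi$ is nondecreasing, and the set where it vanishes is called the paramagnetic phase. Put $\beta_c=\sup\{\beta:\phi(\beta)=0\}$. For priors bounded by $K_u$ and $K_v$, El Alaoui and Jordan \cite{EJ18} proved \eqref{eq-clt} below when $K_u^4K_v^4\alpha\beta^2<1$, and conjectured it for all $\beta<\beta_c$. Bounds on the detection threshold for Gaussian $\pi_v$ were given in \cite{PWBM18}.

\begin{thm}\label{thm-rect}
If $0<\beta<\beta_c$, then $\alpha\beta^2<1$ and
\begin{equation}\label{eq-clt}
\log L_\beta\Rightarrow\mathcal N\Big(\pm\tfrac14\log(1-\alpha\beta^2),\ -\tfrac12\log(1-\alpha\beta^2)\Big),
\end{equation}
with the plus sign under $\Qb$ and the minus sign under $\Pb_\beta$. In particular, the two laws are mutually contiguous. If $\beta>\beta_c$, then strong detection is statistically possible.
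\end{thm}

\section{Algorithmic contiguity from hardness of strong detection}\label{sec-general}

We treat the first two models together. In both, the labels $x_i$ are i.i.d.\ with a law $\pi$. Let $\Pb_x$ be the planted law given the labels. For $\sigma\in[0,1]$, the noise map replaces $Y$ by $\sigma Y+\sqrt{1-\sigma^2}\,W'$ in the Wigner model, with $W'\sim\Qb$ independent. In the block model it resamples each pair from $\Ber(d/n)$ with probability $1-\sigma$. Let $T_\sigma f(Y)$ be the expectation of $f$ after this map. Suppressing $d$, we have
\begin{equation}\label{eq-T}
\E_{\Pb_\lambda}T_\sigma f=\E_{\Pb_{\sigma\lambda}}f,\qquad T_\sigma=\sum_{j\ge0}\sigma^j\Pi_j\ \text{ on }L^2(\Qb),
\end{equation}
where $\Pi_j$ projects onto the orthogonal polynomials of degree $j$.

Throughout this section $\Pb=\Pb_\lambda$, and we fix a \emph{stronger parameter}: a value $\lambda^+$ with $\lambda^+/\lambda>1$ and, in the block model, also $d^+>d$. We write $\Pb^+,\Qb^+$ for the planted and null laws at the stronger parameter on $N=\lceil(1+\epsilon)n\rceil$ vertices, where $\epsilon\in(0,1)$ is a small constant.

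\subsection{Amplifying a one-sided test}

\begin{lemma}\label{lem-amplify}
There is a polynomial-time randomized map $\mathcal R$, sending an instance on $N$ vertices to an instance on $n$ vertices or to a symbol $\bot$, with the following property. Let $f$ take values in $[0,1]$, with $p=\E_\Pb f>0$. Set $f(\bot)=1$ and $\psi(Y^+)=\E[f(\mathcal R(Y^+))\mid Y^+]$. Then, with constants independent of $f$,
\[
\E_{\Qb^+}\psi\le\E_\Qb f+e^{-cn},\qquad \E_{\Pb^+}\log\psi\ge-C\log(1/p).
\]
\end{lemma}

\begin{proof}
Put $\theta=1/(1+\epsilon/2)$. The map draws i.i.d.\ coins $\xi_1,\dots,\xi_N\sim\Ber(\theta)$. If fewer than $n$ of them equal $1$, which has probability at most $e^{-cn}$, it outputs $\bot$. Otherwise it restricts $Y^+$ to the set $S$ of the first $n$ indices with $\xi_t=1$, and adds noise as follows.
\begin{itemize}
\item In the Wigner model, it applies the noise map with $\rho=(\lambda/\lambda^+)\sqrt{N/n}$.
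\item In the block model, it keeps each edge with probability $dN/(d^+n)$ and then applies the noise map with $\rho=\lambda/\lambda^+$.
\end{itemize}
For small $\epsilon$ this is well defined, and $\rho$ is bounded away from $1$. Given $S$, the output has law $\Qb$ under $\Qb^+$, which proves the first inequality. Given $S$ and the labels $x^+$, the output has law $\Pb_{x^+_S}$ under $\Pb^+$.

Let $a(x)=\E_{\Pb_x}f$, which is positive because the laws $\Pb_x$ are mutually absolutely continuous. Let $\psi_\xi(Y^+)$ be the acceptance probability given the coins.

\medskip\noindent\emph{Step 1: the noise.} We claim that whenever the output is not $\bot$,
\begin{equation}\label{eq-step1}
\E[\log\psi_\xi\mid x^+,\xi]\ge C_1\log a(x^+_S).
\end{equation}
In the Wigner model, let $\Theta$ be the mean of $\Pb_{x_S^+}$ and $g(W)=f(\Theta+W)$. Then $\psi_\xi=T_\rho g(W^+_S)$, where $W_S^+$ is the input noise restricted to $S$. So \eqref{eq-step1} is Lemma~\ref{lem-reverse}(1).

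In the block model, fix a pair $e$ in $S$. Let $\mathsf K_e$ be the channel applied to it, and let $\nu_e^+,\nu_e$ be the laws of its input and output given $x^+$. Every row of $\mathsf K_e$ dominates the measure $(1-\rho)\Ber(d/n)$, and hence dominates $r\nu_e$ with $r=(1-\rho)/q$. Therefore $\mathsf K_e=(1-r)\widetilde{\mathsf K}_e+r\nu_e$ for a Markov kernel $\widetilde{\mathsf K}_e$ that maps $\nu_e^+$ to $\nu_e$. In other words, $\mathsf K_e$ first resamples its input from $\nu^+_e$ with probability $r$, and then applies $\widetilde{\mathsf K}_e$. Now apply Lemma~\ref{lem-reverse}(2) to $g=(\bigotimes_e\widetilde{\mathsf K}_e)f$, which takes values in $[0,1]$ and has mean $a(x_S^+)$.

\medskip\noindent\emph{Step 2: changing a few labels.} If $x$ and $\tilde x$ differ in $h$ coordinates, then
\begin{equation}\label{eq-step2}
\log a(x)\ge2\log a(\tilde x)-C_2h .
\end{equation}
Indeed, Cauchy--Schwarz gives $a(\tilde x)^2\le a(x)\,\E_{\Pb_x}(\mathrm d\Pb_{\tilde x}/\mathrm d\Pb_x)^2$. The last factor is a product over entries, and at most $hn$ of the independent entries have different laws. Each of them contributes at most $e^{C/n}$. For Gaussian entries this holds because the means differ by $O(n^{-1/2})$. For edges it holds because all edge probabilities lie in $[c/n,C/n]$.

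\medskip\noindent\emph{Step 3: steering the coins.} Let $\nu(\mathrm dx)=a(x)\pi^{\otimes n}(\mathrm dx)/p$. Since $\KL(\nu\|\pi^{\otimes n})=\E_\nu\log(a/p)$ and $a\le1$,
\begin{equation}\label{eq-nu}
\KL(\nu\|\pi^{\otimes n})\le\log(1/p),\qquad \E_\nu\log a\ge\log p .
\end{equation}
Let $\ell_i$ be the density with respect to $\pi$ of the $i$-th coordinate under $\nu$, given the earlier coordinates. Put $k_i=\int(\ell_i\log\ell_i-\ell_i+1)\,\mathrm d\pi$. By the chain rule, $\sum_i\E_\nu k_i\le\log(1/p)$.

Let $g_i$ be $\ell_i-1$ clipped to $[-\epsilon/4,\epsilon/4]$, and let $\hat\ell_i=1+g_i-\int g_i\,\mathrm d\pi$. This is a probability density with $0<\theta\hat\ell_i\le1$. We have $z\log z-z+1\ge\frac14\min\{(z-1)^2,|z-1|\}$ for $z\ge0$. Hence $\int g_i^2\,\mathrm d\pi$ and $\int|\ell_i-1-g_i|\,\mathrm d\pi$ are at most $Ck_i$, and the latter integral also bounds $|\int g_i\,\mathrm d\pi|$. It follows that
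\begin{equation}\label{eq-clip}
\int|\ell_i-\hat\ell_i|\,\mathrm d\pi\le Ck_i,\qquad\int(\hat\ell_i-1)^2\,\mathrm d\pi\le Ck_i .
\end{equation}

Extend $x^+$ to an infinite i.i.d.\ sequence. We generate new coins, and a vector $\tilde x$ of length $n$, in order. Suppose that before time $t$ exactly $i-1<n$ coins equal $1$ and that $\tilde x_1,\dots,\tilde x_{i-1}$ have been defined. These values determine $\ell_i$ and $\hat\ell_i$. Draw $\xi_t\sim\Ber(\theta\hat\ell_i(x_t^+))$. Given the past and $\xi_t=1$, the label $x_t^+$ has law $\hat\ell_i\pi$. In that case, draw $\tilde x_i\sim\ell_i\pi$, maximally coupled with $x^+_t$. After $n$ successes, draw all further coins from $\Ber(\theta)$.

Let $S$ be the set of the first $n$ successes. By construction $\tilde x\sim\nu$. By \eqref{eq-clip}, the Hamming distance $h$ between $x^+_S$ and $\tilde x$ satisfies $\E h\le C\log(1/p)$.

Let $\mathsf M_{x^+}$ be the law of $(\xi_1,\dots,\xi_N)$ given $x^+$. It depends only on $x_1^+,\dots,x_N^+$. Given the past, and before $x_t^+$ is revealed, each coin has law $\Ber(\theta)$, so stage $i$ lasts $1/\theta$ steps in expectation. Also $\KL(\Ber(\theta z)\|\Ber(\theta))\le\frac{\theta}{1-\theta}(z-1)^2$. The chain rule for $\KL$, together with convexity to remove the conditioning on $\tilde x$, gives
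\begin{equation}\label{eq-cost}
\E\,\KL\big(\mathsf M_{x^+}\,\|\,\Ber(\theta)^{\otimes N}\big)\le\frac1{1-\theta}\sum_{i=1}^n\E\int(\hat\ell_i-1)^2\,\mathrm d\pi\le C\log(1/p).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} For every $x^+$ and $Y^+$, Jensen's inequality gives
\[
\log\psi(Y^+)\ge\E_{\xi\sim\mathsf M_{x^+}}\log\psi_\xi(Y^+)-\KL\big(\mathsf M_{x^+}\,\|\,\Ber(\theta)^{\otimes N}\big).
\]
The new coins are independent of $Y^+$ given $x^+$, so \eqref{eq-step1} applies to them. It also holds when the output is $\bot$, since its left side is then $0$. Taking expectations and using \eqref{eq-step2}, \eqref{eq-nu} and \eqref{eq-cost},
\[
\E_{\Pb^+}\log\psi\ge C_1(2\log p-C_2\E h)-C\log(1/p)\ge-C\log(1/p).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-contiguity}
Suppose that strong detection is hard at the stronger parameter. For every $b$ there are $\gamma,C_0>0$ such that every test $g$ with running time $O(n^b)$ satisfies
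\[
\E_\Pb g\le C_0(\E_\Qb g)^\gamma+o(1).
\]
\end{proposition}

\begin{proof}
Choose $b'$ larger than both $b$ and the exponent in the running time of $\mathcal R$. There is $\eta\in(0,1)$ such that, for all large $N$, every program with running time at most $N^{b'}$ has total error at least $\eta$ between $\Pb^+$ and $\Qb^+$. Otherwise, nearly optimal programs for each $N$ would form a test contradicting Definition~\ref{def-hard}.

Fix $p_0\in(0,1)$, and consider those $n$ for which $\E_\Pb g\ge p_0$. Apply Lemma~\ref{lem-amplify} to $g$. Since $-\log\psi\ge0$, Markov's inequality gives $\Pb^+(\psi<p_0^{4C/\eta})\le\eta/4$. Run $g\circ\mathcal R$ independently $J=\lceil p_0^{-4C/\eta}\log(4/\eta)\rceil$ times on the same input, and accept if any run accepts. This test has power at least $1-\eta/2$ and size at most $J(\E_\Qb g+e^{-cn})$. Its running time is at most $N^{b'}$ for large $n$. Therefore
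\[
\E_\Qb g\ge\frac{\eta}{2J}-o(1)\ge c\,p_0^{4C/\eta}-o(1),
\]
where $c$ depends only on $\eta$. Applying this along any subsequence on which $\E_\Pb g$ and $\E_\Qb g$ converge proves the claim, with $\gamma=\eta/(4C)$.
\end{proof}

\subsection{Reducing to an imbalanced detection problem}

\begin{proposition}\label{prop-analytic}
Suppose that strong detection is hard at the stronger parameter. Let $f$ be a polynomial-time test, let $\rho\in(0,1)$, and put $F_n(\sigma)=\E_{\Pb_{\sigma\lambda}}f$. Then every subsequence of $(F_n)$ has a further subsequence that converges uniformly on $[0,\rho]$ to a real-analytic function.
\end{proposition}

\begin{proof}
Let $(\sigma,w)$ be a random pair that can be sampled in constant time, with $\sigma\in[0,\rho]$ and $|w|\le B$. Its law may depend on $n$. Suppose that $\sup_{j\ge0}|\E[w\sigma^j]|\le s$, where $B$ and $s>0$ are constants. We claim that
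\begin{equation}\label{eq-key}
\limsup_n\big|\E[wF_n(\sigma)]\big|\le\sqrt s+BC_0s^\gamma,
\end{equation}
where $C_0$ and $\gamma$ do not depend on the pair, on $B$ or on $s$.

Given $Y$, sample $(\sigma,w)$, apply the noise map with parameter $\sigma$, run $f$, and multiply its output by $w$. Let $\hat h$ be the average of $\lceil\log n\rceil$ independent repetitions. Then $|\hat h|\le B$, and \eqref{eq-T} gives
\[
\E_\Pb\hat h=\E[wF_n(\sigma)],\qquad \E_\Qb\hat h^2\le\sum_j\E[w\sigma^j]^2\|\Pi_jf\|_2^2+\frac{B^2}{\log n}\le s^2+o(1).
\]
Thus the test that accepts when $|\hat h|>\sqrt s$ has size at most $s+o(1)$. The exponent of its running time depends only on $f$ and the model. By Proposition~\ref{prop-contiguity}, its power is at most $C_0s^\gamma+o(1)$. This proves \eqref{eq-key}.

First take any $\sigma_n,\sigma_n'\in[0,\rho]$ with $|\sigma_n-\sigma'_n|\le\delta$. Let $(\sigma,w)$ equal $(\sigma_n,2)$ or $(\sigma_n',-2)$ with equal probability. We may take $s=\delta/(1-\rho)^2$, so \eqref{eq-key} gives
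\[
\lim_{\delta\to0}\ \limsup_n\ \sup_{|\sigma-\sigma'|\le\delta}|F_n(\sigma)-F_n(\sigma')|=0 .
\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence that converges uniformly to a continuous function $F$.

Next let $\sigma$ be uniform on $[0,\rho]$, and let $w=p_k(\sigma)$, where $p_k$ is the $k$-th orthonormal Legendre polynomial for this law. Then $|w|\le\sqrt{2k+1}$. Moreover $\E[w\sigma^j]=0$ for $j<k$, and $|\E[w\sigma^j]|\le\rho^k$ for $j\ge k$ by Cauchy--Schwarz. Hence \eqref{eq-key} yields
\[
\big|\E[p_k(\sigma)F(\sigma)]\big|\le\rho^{k/2}+C_0\sqrt{2k+1}\,\rho^{\gamma k}\qquad\text{for every }k.
\]
The Legendre coefficients of $F$ decay exponentially. Its Legendre series therefore converges uniformly on a complex ellipse around $[0,\rho]$, and $F$ is analytic.
\end{proof}

\section{Spiked Wigner model}

This section proves Theorem~\ref{thm-wigner}.

\subsection{The weak-signal regime}

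\begin{lemma}\label{lem-small}
If $\lambda K^2<1$, then the total variation distance between $\Pb_\lambda$ and $\Pb_\lambda^\circ$ tends to $0$.
\end{lemma}

\begin{proof}
Let $L,L^\circ$ be the two likelihood ratios with respect to $\Qb$. By Lemma~\ref{lem-hermite}, each of $\E_\Qb L^2$, $\E_\Qb LL^\circ$ and $\E_\Qb(L^\circ)^2$ has the form $\E\exp(\lambda^2\langle x,x'\rangle^2/2n)$, with $x,x'$ independent and drawn from the corresponding priors. In each case $\langle x,x'\rangle/\sqrt n\Rightarrow\mathcal N(0,1)$. Since $|x_ix_i'|\le K^2$, Hoeffding's inequality gives uniform integrability. All three terms therefore tend to $(1-\lambda^2)^{-1/2}$, and $\|L-L^\circ\|_2\to0$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm-wigner}]
Choose $\lambda<\lambda'<\lambda^+<\lambda_*(\pi)\le1$, and put $\rho=\lambda/\lambda'$. For complex $z$, define
\[
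L_z^\circ(Y)=\E_x\exp\big(z\langle\Theta,Y\rangle-z^2\|\Theta\|^2/2\big),\qquad\Theta=xx^\top/\sqrt n,
\]
with $x$ uniform on $\{\pm1\}^n$. For $|z|<1$, and with $g\sim\mathcal N(0,1)$,
\[
\E_\Qb|L^\circ_z|^2=\E\exp\big(|z|^2\langle x,x'\rangle^2/2n\big)=\E\cosh^n(|z|g/\sqrt n)\le(1-|z|^2)^{-1/2}.
\]
So the analytic functions $G_n(z)=\E_\Qb[fL_z^\circ]$ are locally uniformly bounded on the unit disc. For real $z$ we have $G_n(z)=\E_{\Pb_z^\circ}f$.

Take any subsequence. By Montel's theorem and Proposition~\ref{prop-analytic} applied at $\lambda'$, we may refine it so that $G_n\to G$ and $\E_{\Pb_{\sigma\lambda'}}f\to F(\sigma)$ for $\sigma\in[0,\rho]$, with $F$ and $G$ analytic. By Lemma~\ref{lem-small}, $F(\sigma)=G(\sigma\lambda')$ for small $\sigma$. The identity theorem extends this to $\sigma=\rho$, which proves the first assertion.

By Lemma~\ref{lem-known}(1), under $\Qb$ we have $\log L^\circ_\lambda\Rightarrow\mathcal N(-s^2/2,s^2)$ with $s^2=-\frac12\log(1-\lambda^2)$. Also $L_\lambda^\circ$ is bounded in $L^2(\Qb)$. By the Neyman--Pearson lemma, a test of asymptotic size at most $t$ then has asymptotic power at most $\Phi(\Phi^{-1}(t)+s)$ against $\Pb^\circ_\lambda$. The first assertion transfers this bound to $\Pb_\lambda$.
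\end{proof}

\section{Stochastic block model}

This section proves Theorem~\ref{thm-sbm}. We fix $d$ and write $L_\lambda=\mathrm d\Pb_{d,\lambda}/\mathrm d\Qb$. Let $X=(X_3,X_4,\dots)$, where $X_k$ is the number of $k$-cycles.

\subsection{The weak-signal regime}

\begin{lemma}\label{lem-small-sbm}
If $|\lambda|$ is small enough, then $L_\lambda$ is bounded in $L^2(\Qb)$, and $(L_\lambda,X)\Rightarrow(\mathcal W_\lambda,Z)$ under $\Qb$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cycles}, it suffices to show that $\E_\Qb L_\lambda^2\to\exp(\sum_{k\ge3}\mu_k\delta_k^2)$. Put $\tau=d\lambda^2$ and $\tau_n=\tau/(1-d/n)$. For two independent labelings $x,x'$, put $w_{ij}=\omega(x_i,x_j)\omega(x_i',x_j')$. Then
\[
\E_\Qb L_\lambda^2=\E\prod_{i<j}\Big(1+\frac{\tau_nw_{ij}}n\Big)=\E\exp\Big(\frac{\tau_n}n\sum_{i<j}w_{ij}-\frac{\tau_n^2}{2n^2}\sum_{i<j}w_{ij}^2+O(n^{-1})\Big).
\]
Write $\omega(a,b)=\langle e_a,e_b\rangle$, where $e_1,\dots,e_q\in\mathbb R^{q-1}$ are the vertices of a regular simplex. A uniformly chosen $e_a$ has mean zero and identity covariance. With $U=n^{-1/2}\sum_ie_{x_i}\otimes e_{x_i'}$, we have
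\[
\frac1n\sum_{i<j}w_{ij}=\frac{|U|^2-(q-1)^2}2,\qquad\frac1{n^2}\sum_{i<j}w_{ij}^2\to\frac{(q-1)^2}2\ \text{ in probability}.
\]
The vector $U$ converges to a standard Gaussian vector of dimension $(q-1)^2$. For small $\tau$, Hoeffding's inequality gives uniform integrability. The limit is therefore
\[
(1-\tau)^{-(q-1)^2/2}\exp\Big(-(q-1)^2\Big(\frac\tau2+\frac{\tau^2}4\Big)\Big)=\exp\Big(\sum_{k\ge3}\mu_k\delta_k^2\Big).\qedhere
\]
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm-sbm}]
Choose $\lambda'$ strictly between $\lambda$ and $\lambda^+$, and put $\rho=\lambda/\lambda'$. Let $\zeta\in\{0,1\}$ be the output of the test. Take any subsequence, and refine it so that $(\zeta,X)\Rightarrow(\zeta_\infty,Z)$ under $\Qb$. By Proposition~\ref{prop-analytic}, we may also assume that $\E_{\Pb_{d,\sigma\lambda'}}f\to F(\sigma)$, with $F$ analytic on $[0,\rho]$. Put $\varphi(Z)=\E[\zeta_\infty\mid Z]$. The size of the test tends to $\E\varphi(Z)$, so $\E\varphi(Z)\le t$.

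For complex $z$, the partial products of $\mathcal W_z$ in \eqref{eq-W} form a martingale. The product over $k\le r$ has second absolute moment $\exp(\sum_{k\le r}\mu_k|\delta_k(z)|^2)$. The partial products therefore converge in $L^2$, locally uniformly on the disc $d|z|^2<1$. Hence $G(z)=\E[\varphi(Z)\mathcal W_z]$ is analytic on this disc.

Let $\sigma$ be small. Since $\mathcal W_{\sigma\lambda'}$ is a function of $Z$, Lemma~\ref{lem-small-sbm} implies that $(\zeta,L_{\sigma\lambda'},X)\Rightarrow(\zeta_\infty,\mathcal W_{\sigma\lambda'},Z)$. By uniform integrability,
\[
F(\sigma)=\lim\E_\Qb[\zeta L_{\sigma\lambda'}]=G(\sigma\lambda').
\]
The identity theorem extends this to $\sigma=\rho$. So the power tends to $\E[\varphi(Z)\mathcal W_\lambda]$ along the subsequence, which gives the bound.

For the last assertion, take any admissible $\varphi$ and let $\varphi_r=\E[\varphi\mid Z_3,\dots,Z_r]$. By the Poisson limits in Lemma~\ref{lem-cycles}, the test $\varphi_r(X_3,\dots,X_r)$ has limiting size $\E\varphi$ and limiting power $\E[\varphi_r\mathcal W_\lambda]$. This power tends to $\E[\varphi\mathcal W_\lambda]$ as $r\to\infty$. Setting $\varphi_r$ to zero outside a large finite set changes the power arbitrarily little, and gives a test that runs in time $n^{O(r)}$.
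\end{proof}

\section{Spiked rectangular model}

This section proves Theorem~\ref{thm-rect}. Put $\Theta=uv^\top/\sqrt n$. The event $\mathcal G=\{|v|^2\le2m\}$ has probability at least $1-e^{-cn}$, and on it $\|\Theta\|^2\le Cn$. A hat indicates that the prior is conditioned on $\mathcal G$. Thus
\[
\widehat\Pb_\beta\le2\Pb_\beta,\qquad\|\widehat L_\beta-L_\beta\|_1\to0 .
\]

\subsection{A mild bound on the likelihood ratio}

\begin{lemma}\label{lem-mild}
Let $\beta<\beta_c$ and $\delta>0$. Then $\widehat\Pb_\beta(\widehat L_\beta>e^{\delta n})\le e^{-cn}$ for some $c=c(\beta,\delta)>0$. Consequently, every test $f$ satisfies
\begin{equation}\label{eq-mild}
\E_{\widehat\Pb_\beta}f\le e^{\delta n}\E_\Qb f+e^{-cn}.
\end{equation}
Moreover, $\alpha\beta_c^2\le1$, and strong detection is statistically possible at every $\beta>\beta_c$.
\end{lemma}

\begin{proof}
Let $\beta>0$ be arbitrary for now. With $(u,v)$ drawn from the unconditioned prior, consider
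\[
H=\log\widehat L_\beta(\sqrt\beta\,\Theta+W)=\log\widehat\E_{u',v'}\exp\Big(\frac\beta n\langle u,u'\rangle\langle v,v'\rangle+\sqrt\beta\langle\Theta',W\rangle-\frac\beta2\|\Theta'\|^2\Big).
\]
This function is $O(\sqrt n)$-Lipschitz in $W$ and in $v$. If $\pi_v$ is bounded, changing one coordinate of $v$ changes $H$ by $O(1)$. Changing one coordinate of $u$ changes $H$ by $O(|v|/\sqrt n)$, and hence changes $\E_{v,W}H$ by $O(1)$. Apply Gaussian concentration or the bounded differences inequality to $W$, $v$ and $u$ in turn. This gives
\[
\Pr(|H-\E H|>y)\le6e^{-cy^2/n}\qquad\text{for all }y>0.
\]

If $\beta<\beta_c$, then $\E H\le\KL(\Pb_\beta\|\Qb)+\log2=o(n)$, because $\widehat L_\beta\le2L_\beta$. This proves the first claim. Splitting according to whether $\widehat L_\beta\le e^{\delta n}$ gives \eqref{eq-mild}.

If $\alpha\beta^2>1$, then by Lemma~\ref{lem-known}(3) the top singular value gives a test with power $1-o(1)$ and size $e^{-cn}$. By \eqref{eq-mild} this is impossible for $\beta<\beta_c$. Hence $\alpha\beta_c^2\le1$.

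Finally, let $\beta>\beta_c$. By convexity of $\KL$ and the concentration of $H$,
\[
\KL(\Pb_\beta\|\Qb)\le\KL(\widehat\Pb_\beta\|\Qb)+\tfrac\beta2\E[\|\Theta\|^2\mathbf 1_{\mathcal G^c}]=\E[H\mid\mathcal G]+o(1)=\E H+o(n).
\]
So $\E H\ge2c'n$ for some $c'>0$. The test $\{\widehat L_\beta>e^{c'n}\}$ then has power $1-o(1)$, and its size is at most $e^{-c'n}$ by Markov's inequality.
\end{proof}

\subsection{Reducing to an imbalanced detection problem}

Fix $0<\beta<\beta_c$ and $\tau>0$. Let $\mathsf O(Y)$ be the probability that two independent samples $\Theta_1,\Theta_2$ from the posterior under $\widehat\Pb_\beta$ satisfy $|\langle\Theta_1,\Theta_2\rangle|\ge\tau n$.

\begin{lemma}\label{lem-overlap}
There is $c_1>0$ such that $\E_{\widehat\Pb_\beta}\mathsf O\le e^{-c_1n}$.
\end{lemma}

\begin{proof}
We use the cross-validation argument of \cite{DHSS25,Li26}. Choose $\beta'\in(\beta,\beta_c)$ and put $s=\sqrt{\beta/\beta'}$. Given $Y$, draw $W'\sim\Qb$ and set
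\[
A=sY+\sqrt{1-s^2}\,W',\qquad B=\sqrt{1-s^2}\,Y-sW' .
\]
Under $\Qb$, the matrices $A$ and $B$ are independent with law $\Qb$. Under $\widehat\Pb_{\beta'}$, they equal $\sqrt\beta\,\Theta+W_1$ and $\sqrt{\beta'-\beta}\,\Theta+W_2$ with independent noises. Draw $\Theta_1$ from the posterior given $A$, and accept if
\[
|\langle\Theta_1,B\rangle|\ge\sqrt{\beta'-\beta}\,\tau n .
\]
Since $\|\Theta_1\|^2\le Cn$, the size of this test is at most $2e^{-c_2n}$ for some $c_2>0$. Under $\widehat\Pb_{\beta'}$, the matrices $\Theta$ and $\Theta_1$ are independent posterior samples given $A$, and $\langle\Theta_1,W_2\rangle$ is symmetric given $(\Theta,\Theta_1)$. So the power is at least $\frac12\E_{\widehat\Pb_\beta}\mathsf O$. Now apply \eqref{eq-mild} at $\beta'$ with $\delta=c_2/2$.
\end{proof}

\subsection{Bounding the conditional second moment}

Let $g_1,g_2$ be independent standard normal variables, and put
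\[
M=\E e^{\beta\sqrt\alpha\,g_1g_2}=(1-\alpha\beta^2)^{-1/2}.
\]

\begin{lemma}\label{lem-second}
There is an event $\mathcal E$ with $\widehat\Pb_\beta(\mathcal E^c)\le e^{-cn}$ and $\limsup\E_\Qb[\widehat L_\beta^2\mathbf 1_{\mathcal E}]\le M$.
\end{lemma}

\begin{proof}
For two independent draws from the unconditioned prior, put
\[
U=\frac{\langle u,u'\rangle}{\sqrt n},\qquad V=\frac{\langle v,v'\rangle}{\sqrt m},\qquad R=\beta\langle\Theta,\Theta'\rangle=\beta\sqrt{m/n}\,UV .
\]
Choose $\beta\sqrt\alpha<a<a'<1$. By Bernstein's inequality there is $\epsilon>0$ such that $\Pr(|U|\ge y)$ and $\Pr(|V|\ge y)$ are at most $2e^{-a'y^2/2}$ for all $0\le y\le\epsilon\sqrt n$. Choose $\tau$ with $\beta\tau<a'\epsilon^2/2$.

The event $\max(|U|,|V|)>\epsilon\sqrt n$ contributes at most $4e^{\beta\tau n-a'\epsilon^2n/2}=o(1)$ to the expectation $\E[e^R\mathbf 1_{|R|<\beta\tau n}]$. On the complement of this event, $e^R\le e^{aU^2/2}e^{aV^2/2}$ is uniformly integrable, by the tail bound and the independence of $U$ and $V$. The central limit theorem now gives
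\begin{equation}\label{eq-local}
\E[e^R\mathbf 1_{|R|<\beta\tau n}]\to M .
\end{equation}

With $c_1$ from Lemma~\ref{lem-overlap} for this $\tau$, let
\[
\mathcal E=\{\widehat L_\beta\le e^{c_1n/4},\ \mathsf O\le e^{-c_1n/2}\}.
\]
Lemmas~\ref{lem-mild} and~\ref{lem-overlap}, with Markov's inequality, give $\widehat\Pb_\beta(\mathcal E^c)\le e^{-cn}$. Write $\widehat L_\beta^2$ as an average over two draws from the prior, and split it according to their overlap. Since $\E_\Qb\widehat L_\beta=1$,
\[
\E_\Qb[\widehat L_\beta^2\mathbf 1_{\mathcal E}]\le\E_\Qb[\widehat L_\beta^2(1-\mathsf O)]+\E_\Qb[\widehat L_\beta^2\,\mathsf O\,\mathbf 1_{\mathcal E}]\le\widehat\E[e^R\mathbf 1_{|R|<\beta\tau n}]+e^{-c_1n/4}.
\]
Conditioning on $\mathcal G$ costs a factor of at most $1+o(1)$, so \eqref{eq-local} completes the proof.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm-rect}]
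By Lemma~\ref{lem-mild}, it remains to prove \eqref{eq-clt}. Let $L^\circ$ be the likelihood ratio at the same $\beta$ when both priors are uniform on $\{\pm1\}$. For a fixed $D$, let $F_D$ be its projection onto polynomials of degree at most $D$. Put $M_D=\E\exp_{\le D}(\beta\sqrt\alpha\,g_1g_2)$, so that $M_D\to M$ as $D\to\infty$.

Consider the overlap $R$ between a draw from the Rademacher prior and an independent draw from any of our priors. All its moments converge to those of $\beta\sqrt\alpha\,g_1g_2$. Conditioning on $\mathcal G$ does not change these limits, because $\mathcal G^c$ is exponentially unlikely. Lemma~\ref{lem-hermite} therefore gives
\[
\E_\Qb F_D^2\to M_D,\qquad\E_{\widehat\Pb_\beta}F_D\to M_D .
\]
The same lemma and Gaussian hypercontractivity give
\[
\E_{\widehat\Pb_\beta}F_D^2\le\exp_{\le2D}(Cn)^{1/2}\|F_D\|_4^2\le n^{O(D)}.
\]
By Cauchy--Schwarz, $\E_{\widehat\Pb_\beta}[F_D\mathbf 1_{\mathcal E^c}]\to0$. Expanding the square and using Lemma~\ref{lem-second},
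\[
\limsup\|\widehat L_\beta\mathbf 1_{\mathcal E}-F_D\|_2^2\le M-2M_D+M_D=M-M_D .
\]

For Rademacher priors and any fixed $r\geq 1$ with $r^2\alpha\beta^2<1$, we have
\[
\E e^{rR}\le\E\exp\Big(\frac{r^2\beta^2m}{2n}U^2\Big)\le\Big(1-\frac{r^2\beta^2m}n\Big)^{-1/2}.
\]
Taking some $r>1$ shows that $e^R$ is uniformly integrable. Thus $\E_\Qb(L^\circ)^2\to M$, and $\|L^\circ-F_D\|_2^2\to M-M_D$. Letting $D\to\infty$ gives $\|\widehat L_\beta\mathbf 1_{\mathcal E}-L^\circ\|_2\to0$.

Since $\|L_\beta-\widehat L_\beta\mathbf 1_{\mathcal E}\|_1\to0$, we conclude that $\|L_\beta-L^\circ\|_1\to0$. Lemma~\ref{lem-known}(2) now gives \eqref{eq-clt} under $\Qb$. The limit of $L_\beta$ is positive and has mean one. Le Cam's first and third lemmas then give mutual contiguity and \eqref{eq-clt} under $\Pb_\beta$.
\end{proof}

\appendix
\section{Useful toolkit}

We state here the published results used in the proofs.

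\subsection{Reverse hypercontractivity}

\begin{lemma}\label{lem-reverse}
Let $g$ take values in $[0,1]$.
\begin{enumerate}
\item[(1)] {\rm\cite{Bor82}} On Gaussian space, for $\rho\in(0,1)$ and $r=1-\rho^2$, we have $\E\log T_\rho g\ge r^{-1}\log\E g^r$.
\item[(2)] {\rm\cite{MOS13}} On a product of finite probability spaces, let $\mathsf R_r$ resample each coordinate independently from its own marginal with probability $r\in(0,1)$. Then $\E\log\mathsf R_rg\ge r^{-1}\log\E g^r$.
\end{enumerate}
In both cases the right side is at least $r^{-1}\log\E g$, because $g^r\ge g$.
\end{lemma}

\subsection{Additive Gaussian models}

\begin{lemma}[see \cite{KWB22}]\label{lem-hermite}
Let $L,L'$ be the likelihood ratios of $\Theta+W$ and $\Theta'+W$ with respect to a standard Gaussian vector $W$. Let $R=\langle\Theta,\Theta'\rangle$, with $\Theta,\Theta'$ independent. Then $\E_\Qb LL'=\E e^R$. The projections of $L$ and $L'$ onto polynomials of degree at most $D$ have inner product $\E\exp_{\le D}(R)$.
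\end{lemma}

\begin{lemma}\label{lem-known}
The following hold.
\begin{enumerate}
\item[(1)] {\rm\cite{ALR87}} In the spiked Wigner model with Rademacher prior and $\lambda<1$, we have $\log L_\lambda^\circ\Rightarrow\mathcal N(-s^2/2,s^2)$ under $\Qb$, with $s^2=-\frac12\log(1-\lambda^2)$.
\item[(2)] {\rm\cite{EJ18}} In the rectangular model with two Rademacher priors, \eqref{eq-clt} holds whenever $\alpha\beta^2<1$.
\item[(3)] {\rm\cite{BN12}} If $\alpha\beta^2>1$, then under $\Pb_\beta$ the top singular value of $Y/\sqrt n$ converges in probability to a constant larger than $1+\sqrt\alpha$. Under $\Qb$, by Gaussian concentration, it exceeds any fixed constant larger than $1+\sqrt\alpha$ with probability at most $e^{-cn}$.
\end{enumerate}
\end{lemma}
In (1), the result of \cite{ALR87} concerns the off-diagonal entries, which contribute variance $-\frac12(\log(1-\lambda^2)+\lambda^2)$. The diagonal contributes an independent $\mathcal N(-\lambda^2/4,\lambda^2/2)$ term.

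\subsection{Cycle counts}

\begin{lemma}\label{lem-cycles}
In the stochastic block model, the counts $X_k$ converge jointly to independent Poisson variables. Their means are $\mu_k$ under $\Qb$ and $\mu_k(1+\delta_k(\lambda))$ under $\Pb_{d,\lambda}$ {\rm\cite{MNS15,BMNN16}}. If in addition $\E_\Qb L_\lambda^2\to\exp(\sum_{k\ge3}\mu_k\delta_k(\lambda)^2)<\infty$, then $(L_\lambda,X)\Rightarrow(\mathcal W_\lambda,Z)$ under $\Qb$ {\rm\cite[Theorem~1]{Jan95}}.
\end{lemma}

\end{document}
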